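\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}
\addtokomafont{paragraph}{\rmfamily}
\usepackage{indentfirst}

\swapnumbers
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\theoremstyle{definition}
\newtheorem{bem}[satz]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\SU}{\operatorname{SU}}
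\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\A}{\mathcal{A}}

\title{\rmfamily A Short Proof of the Stability of $\E_7/\PSO(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short, computer-free proof of the theorem of Schwahn, Semmelmann and Weingart that the standard metric on $\E_7/\PSO(8)$ is stable, including the sharp bound for the Lichnerowicz Laplacian and its equality case. The proof writes a symmetric $2$-tensor as a $3\times3$ block matrix and applies two elementary Casimir bounds for $\su(8)$ and $\so(8)$.

\medskip

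\noindent{\textit{Mathematics Subject Classification} (2020): 53C24, 53C25, 53C30}

\medskip

\noindent{\textit{Keywords:} Einstein metrics, Stability, Generalized Wallach spaces}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Riemannian metric $g$ on a closed manifold $M$ is Einstein if $\Ric_g=Eg$ for a constant $E$. Equivalently, $g$ is critical for the Einstein--Hilbert functional $\mathcal S(g)=\int_M\scal_g\vol_g$ under variations that fix the volume. In the direction of a \emph{tt-tensor} $h$, that is, a symmetric $2$-tensor with vanishing trace and divergence, the second variation is
\[\mathcal S_g''(h,h)=-\tfrac12\big(\Delta_Lh-2Eh,h\big)_{L^2},\]
where $\Delta_L$ is the Lichnerowicz Laplacian. We call $g$ \emph{stable} if $\Delta_L>2E$ on tt-tensors. It is then a local maximum of $\mathcal S$ among the metrics of constant scalar curvature and the same volume (see the survey \cite{SS25}).

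For a long time the only known stable Einstein metrics with $E>0$ were symmetric spaces, whose stability had been investigated by Koiso \cite{Koiso80}. J.~Lauret and Will \cite{LW22} computed $\Delta_L$ on the invariant tt-tensors of $\E_7/\PSO(8)$ and found that it exceeds $2E$ there. Schwahn, Semmelmann and Weingart \cite[Thm.~1.1]{SSW23} then treated all tt-tensors and obtained the theorem below. Later Schwahn \cite{S24} found many more stable examples by a computer-assisted analysis of the standard homogeneous Einstein spaces of simple Lie groups. The purpose of this article is to give a simpler proof of the theorem of \cite{SSW23}.

\begin{satz}[Sharp Bound for the Lichnerowicz Laplacian]
\label{main}
Let $M$ be $\E_7/\PSO(8)$ or its universal cover. The standard metric $g$ on $M$ is Einstein with $E=\frac{\scal}{105}=\frac{13}{36}$, and on tt-tensors
\[\Delta_L\geq\frac{30}{13}E>2E.\]
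The tt-tensors attaining the bound are precisely the invariant trace-free symmetric $2$-tensors. Moreover $g$ is not locally symmetric. It is thus a non-symmetric stable Einstein metric of positive scalar curvature.
\end{satz}

We keep two ideas from \cite{SSW23}: the reduction to the curvature endomorphism $q(R)$ on $\Sym^2\m$, where $\m$ is the isotropy representation, and the use of the three subalgebras $\su(8)$ lying between $\so(8)$ and $\e_7$ (see \cite[Lem.~5.2]{SSW23}). In that article $q(R)$ is diagonalized completely. This requires splitting $\Sym^2\m$ into $21$ irreducible summands, locating them in representations of $\e_7$ and $\su(8)$ with the software LiE, and giving a separate argument for one summand of multiplicity three. Estimates by extremal Casimir eigenvalues are used in \cite{LL23} for invariant tensors, where the Casimir operator is that of the full Lie algebra, and in the algorithm of \cite{S24}.

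Our new ingredient is the identity in Lemma~\ref{blocks}. It writes the quadratic form of $q(R)$ as a sum of nonnegative terms, each of which can be estimated at once. We need no decomposition of $\Sym^2\m$, no branching of tensor powers, no Casimir eigenvalues of $\e_7$ and no triality. The only tensor product to be decomposed is $\Lambda^4\C^8\otimes\Lambda^4\C^8$, by Pieri's rule.

Section~\ref{sec:prelim} collects standard facts. In Section~\ref{sec:curv} we read off $q(R)$ from the sectional curvature. Section~\ref{sec:space} describes the space $\E_7/\PSO(8)$, and Section~\ref{sec:bound} contains the estimate for $q(R)$ and the proof of Theorem~\ref{main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Lichnerowicz Laplacian}

We identify symmetric $2$-tensors with symmetric endomorphisms and use the norm $|A|^2=\tr(A^\top A)$ for linear maps. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $(\mathring Rh)(X,Y)=\sum_ih(R(e_i,X)Y,e_i)$, one has
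\[\Delta_L=\nabla^\ast\nabla+q(R),\qquad q(R)h=\Ric\circ h+h\circ\Ric-2\mathring Rh.\]
The endomorphism $q(R)$ is self-adjoint and annihilates $\Id$. On an Einstein manifold $\Delta_L$ preserves tt-tensors. If $(e_i)$ is an orthonormal basis with $he_i=\lambda_ie_i$ and $K_{ij}:=\langle R(e_i,e_j)e_j,e_i\rangle$, then
\begin{equation}
\langle q(R)h,h\rangle=2\sum_{i,j}K_{ij}(\lambda_j^2-\lambda_i\lambda_j)=\sum_{i,j}K_{ij}(\lambda_i-\lambda_j)^2.
\label{eq:sec}
\end{equation}

Let $Sh$ be the cyclic sum of $(\nabla_Xh)(Y,Z)$ over $X,Y,Z$. One calls $h$ a \emph{Killing tensor} if $Sh=0$. This means that $(\nabla_Xh)(X,X)=0$ for all $X$, or that $h(\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$. Taking a trace of $Sh=0$ shows that trace-free Killing tensors are divergence-free. We recall a well-known Weitzenb\"ock formula (cf.~\cite{Koiso78} and \cite[Prop.~6.2]{HMS16}).

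\begin{lem}
\label{wbf}
If $M$ is closed and $h$ is divergence-free, then
\[(\Delta_Lh,h)_{L^2}=2\,(q(R)h,h)_{L^2}+\tfrac13\|Sh\|_{L^2}^2.\]
\end{lem}
\begin{proof}
With $T_{ijk}=(\nabla_{e_i}h)(e_j,e_k)$ we have $\frac13|Sh|^2=|\nabla h|^2+2\sum T_{ijk}T_{jik}$. Integrating by parts and commuting the two derivatives gives, as $h$ is divergence-free,
\[\int_M\sum_{i,j,k}T_{ijk}T_{jik}=-\int_M\sum_{i,j,k}h(e_j,e_k)\,(R(e_i,e_j)h)(e_i,e_k).\]
In an eigenbasis of $h$ the last integrand is $\sum K_{ij}\lambda_j(\lambda_j-\lambda_i)=\frac12\langle q(R)h,h\rangle$. Hence $\|\nabla h\|^2_{L^2}=(q(R)h,h)_{L^2}+\frac13\|Sh\|^2_{L^2}$.
\end{proof}

\subsection{Normal homogeneous spaces}

Let $M=G/H$ with $G$ compact, let $\langle\cdot,\cdot\rangle$ be an invariant inner product on $\g$, and put $\m=\h^\perp$. The restriction of $\langle\cdot,\cdot\rangle$ to $\m$ defines a \emph{normal} metric on $M$. The \emph{standard} metric is the one given by minus the Killing form $B$. For a normal metric the geodesics are the curves $t\mapsto x\exp(tX)H$ with $x\in G$, $X\in\m$, and
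\begin{equation}
\langle R(X,Y)Y,X\rangle=|[X,Y]_\h|^2+\tfrac14|[X,Y]_\m|^2,\qquad X,Y\in\m,
\label{eq:normal}
\end{equation}
where subscripts denote orthogonal projections (see \cite[Ch.~7]{B87}). From the form of the geodesics, every invariant symmetric $2$-tensor is a Killing tensor.

\subsection{Casimir operators}

For a subspace $\uu\subset\g$, the symbol $\sum_{X\in\uu}$ will always mean summation over an orthonormal basis of $\uu$. The Casimir operator of a subalgebra $\kk$ in a representation $\rho$ is $\Cas^\kk=-\sum_{X\in\kk}\rho(X)^2$. On the irreducible representation of highest weight $\lambda$ it is the scalar $\langle\lambda,\lambda+2\delta\rangle$, where $2\delta$ is the sum of the positive roots. For $\su(8)$ and $\so(8)$, both with the inner product $-\tr(XY)$ of $8\times8$-matrices, this reads
\begin{equation}
\Cas^{\su(8)}_\lambda=\sum_{i=1}^8\lambda_i(\lambda_i+9-2i),\qquad\Cas^{\so(8)}_\mu=\frac12\sum_{i=1}^4\mu_i(\mu_i+8-2i)
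\label{eq:cas}
\end{equation}
in the usual coordinates, normalized by $\sum\lambda_i=0$.

\section{Curvature formulae}
\label{sec:curv}

Let $G/H$ be normal homogeneous. For $X\in\g$ define a skew-symmetric endomorphism of $\m$ by $\A_XY=[X,Y]_\m$. For a subspace $\uu\subset\g$ and $h\in\End\m$ put
\[D_\uu(h):=\sum_{X\in\uu}|[\A_X,h]|^2.\]
Thus $D_\h(h)=\langle\Cas^\h h,h\rangle$. The second formula below is a special case of \cite[Cor.~3.2]{SSW23}, for which we give a direct proof.

\begin{lem}
\label{curv}
For $Y\in\m$ and $h\in\Sym^2\m$,
\[\Ric(Y,Y)=\sum_{X\in\h}|\A_XY|^2+\frac14\sum_{X\in\m}|\A_XY|^2,\qquad\langle q(R)h,h\rangle=D_\h(h)+\frac14D_\m(h).\]
\end{lem}
\begin{proof}
By invariance of the inner product, $|[Y,Z]_\uu|^2=\sum_{X\in\uu}\langle\A_XY,Z\rangle^2$ for $Y,Z\in\m$. Insert this into (\ref{eq:normal}) for $\uu=\h$ and $\uu=\m$. Summing over $Z\in\m$ gives the first formula. The second follows from (\ref{eq:sec}), because in an eigenbasis of $h$
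\[|[\A_X,h]|^2=\sum_{i,j}\langle\A_Xe_i,e_j\rangle^2(\lambda_i-\lambda_j)^2.\qedhere\]
\end{proof}

\section{The normal homogeneous space $\E_7/\PSO(8)$}
\label{sec:space}

About $\e_7$ we use only Cartan's classification of symmetric spaces (see \cite[Ch.~X]{H78} and \cite[Ch.~7]{B87}). Up to automorphisms, the compact Lie algebra $\g=\e_7$ has three involutions. Their fixed algebras are $\su(8)$, $\so(12)\oplus\su(2)$ and $\e_6\oplus\R$, of dimensions $63$, $69$ and $79$. In the first case $\e_7=\su(8)\oplus W$, where $W$ is the real form of $\Lambda^4\C^8$ fixed by $\omega\mapsto\ast\bar\omega$.

Let $\h=\so(8)\subset\su(8)$ be the subalgebra of real matrices. Let $G$ be the adjoint or the simply connected group of $\e_7$, and $H$ the connected subgroup with Lie algebra $\h$. Then $G/H$ is $\E_7/\PSO(8)$ or its universal cover, respectively. Separating real and imaginary parts gives $\su(8)=\h\oplus\m_0$ and $W=\m_1\oplus\m_2$ with
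\[\m_0=\mathrm i\Sym^2_0\R^8,\qquad\m_1=\Lambda^4_+\R^8,\qquad\m_2=\mathrm i\Lambda^4_-\R^8.\]
These are irreducible $\h$-modules of dimension $35$ with the distinct highest weights $(2,0,0,0)$ and $(1,1,1,\pm1)$. In particular $\m=\m_0\oplus\m_1\oplus\m_2$ is an orthogonal sum. For $\{a,b,c\}=\{0,1,2\}$ we set
\[\kk_a:=\h\oplus\m_a,\qquad W_a:=\m_b\oplus\m_c.\]

\begin{lem}
\label{structure}
We have $[\m_a,\m_a]\subset\h$ and $[\m_a,\m_b]\subset\m_c$. Each pair $(\kk_a,W_a)$ is the image of $(\su(8),W)$ under an automorphism of $\e_7$.
\end{lem}
\begin{proof}
Imaginary matrices have real commutators, and they interchange real and imaginary forms. This settles all brackets involving $\m_0$. For $X,Y\in\m_1\cup\m_2$ we have $[X,Y]\in\h\oplus\m_0$ and $\langle[X,Y],Z\rangle=\langle[Z,X],Y\rangle$. This vanishes for $Z\in\m_0$ if $X,Y$ lie in the same summand, and for $Z\in\h$ if they do not. The bracket relations follow. They show that the map equal to $1$ on $\kk_a$ and to $-1$ on $W_a$ is an involution of $\e_7$. Since $\dim\kk_a=63$, it is of the first type.
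\end{proof}

From now on $\langle\cdot,\cdot\rangle$ is the multiple of $-B$ that restricts to $-\tr(XY)$ on $\su(8)$, and $M$ carries the corresponding normal metric. The automorphisms in Lemma~\ref{structure} preserve this inner product. As $\Lambda^4\C^8$ has highest weight $\frac12(1,1,1,1,-1,-1,-1,-1)$, formula (\ref{eq:cas}) gives $\Cas^{\kk_a}=18$ on $W_a$ and $\Cas^\h=8$ on $\m$. For $X\in\m_a$, the endomorphism $\A_X$ vanishes on $\m_a$ and equals $\ad X$ on $W_a$. Hence
\begin{equation}
\sum_{X\in\m_a}|\A_XY|^2=(18-8)|Y|^2=10|Y|^2\qquad\text{for }Y\in W_a,
\label{eq:ten}
\end{equation}
while the sum vanishes for $Y\in\m_a$. By Lemma~\ref{curv} our metric is Einstein with constant $8+\frac14(10+10)=13$.

For $Y\in W$ the skew-symmetric map $\ad Y$ interchanges $\su(8)$ and $W$, so
\[-B(Y,Y)=|\ad Y|^2=2\sum_{X\in\su(8)}|[X,Y]|^2=36|Y|^2.\]
The standard metric is therefore $36$ times ours and has $E=\frac{13}{36}$. The ratio $\Delta_L/E$ is invariant under scaling, so the inequality to be proved is $\Delta_L\geq30$.

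\section{A lower bound for the standard curvature endomorphism}
\label{sec:bound}

Let $P_a$ be the orthogonal projection of $\m$ onto $\m_a$. We view $h\in\Sym^2\m$ as a $3\times3$ block matrix and write
\[u:=\sum_aP_ahP_a,\qquad v:=h-u,\qquad h_a:=(\Id-P_a)\,h\,(\Id-P_a).\]
So $u$ and $v$ are the diagonal and off-diagonal parts of $h$, and $h_a\in\Sym^2W_a$ is obtained by deleting the $a$-th row and column. Note that $D_{\kk_a}(h_a)=\langle\Cas^{\kk_a}h_a,h_a\rangle$ for the natural action of $\kk_a$ on $\End W_a$.

\begin{lem}
\label{blocks}
For every $h\in\Sym^2\m$,
\[4\langle q(R)h,h\rangle=\sum_aD_{\kk_a}(h_a)+2D_\h(u)+3D_\h(v)+20|v|^2.\]
\end{lem}
\begin{proof}
Let $v_a=(\Id-P_a)hP_a$ and $X\in\m_a$. With respect to $\m=\m_a\oplus W_a$,
\[h=\begin{pmatrix}\ast&v_a^\top\\v_a&h_a\end{pmatrix},\qquad[\A_X,h]=\begin{pmatrix}0&(\A_Xv_a)^\top\\\A_Xv_a&[\A_X,h_a]\end{pmatrix}.\]
By (\ref{eq:ten}) and $\kk_a=\h\oplus\m_a$ it follows that
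\[D_{\m_a}(h)=D_{\kk_a}(h_a)-D_\h(h_a)+20|v_a|^2.\]
Since $\h$ preserves each $\m_a$, both $|\cdot|^2$ and $D_\h$ are sums over the nine blocks. Every diagonal block occurs in two of the $h_a$. Every off-diagonal block occurs in one of the $h_a$ and in one of the $v_a$. Thus $\sum_a|v_a|^2=|v|^2$ and
\begin{equation}
\sum_a|h_a|^2=2|u|^2+|v|^2,\qquad\sum_aD_\h(h_a)=2D_\h(u)+D_\h(v).
\label{eq:count}
\end{equation}
Now insert this into the formula $4\langle q(R)h,h\rangle=4D_\h(u)+4D_\h(v)+\sum_aD_{\m_a}(h)$ from Lemma~\ref{curv}.
\end{proof}

As the $\m_a$ are irreducible and inequivalent, the space of $H$-invariants in $\Sym^2\m$ is $I:=\operatorname{span}(P_0,P_1,P_2)$. Let $I_0$ be its trace-free part and $I^\perp$ its orthogonal complement in $\Sym^2\m$.

\begin{lem}
\label{gaps}
\begin{enumerate}
\item[(i)] If $s\in\Sym^2W_a$ is trace-free, then $D_{\kk_a}(s)\geq28|s|^2$.
\item[(ii)] If $s\in I^\perp$, then $D_\h(s)\geq6|s|^2$.
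\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma~\ref{structure} we may take $a=0$. Pieri's rule \cite[Prop.~15.25]{FH91} states that
\[(\End W)^\C\cong\Lambda^4\C^8\otimes\Lambda^4\C^8\cong V_0\oplus V_1\oplus V_2\oplus V_3\oplus V_4,\]
where $V_k$ is irreducible and its highest weight consists of $k$ entries $1$, then $8-2k$ zeros, then $k$ entries $-1$. By (\ref{eq:cas}) the Casimir eigenvalue on $V_k$ is $2k(9-k)$, which is at least $28$ for $k=2,3,4$. The trivial summand $V_0$ is spanned by the identity. The adjoint summand $V_1$ is spanned by the skew-symmetric maps $\ad X|_W$ with $X\in\su(8)$. A trace-free symmetric $s$ is orthogonal to both.

(ii) The action on $\m$ factors through $\SO(8)/\{\pm\Id\}$. So every highest weight $\mu\in\Z^4$ occurring in $I^\perp$ has even coordinate sum, and it is nonzero by the definition of $I$. Hence $\mu_1\geq2$ or $\mu_1=\mu_2=1$. All terms in (\ref{eq:cas}) are nonnegative, so $\Cas^{\so(8)}_\mu$ is at least $8$ in the first case and at least $6$ in the second.
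\end{proof}

\begin{prop}
\label{qr}
We have $q(R)=15$ on $I_0$ and $q(R)\geq\frac{33}{2}$ on $I^\perp$.
\end{prop}
\begin{proof}
Being $H$-equivariant and self-adjoint with $q(R)\Id=0$, the operator $q(R)$ preserves $I_0$ and $I^\perp$. If $h\in I^\perp$, its diagonal blocks are trace-free. Thus every $h_a$ is trace-free and $u,v\in I^\perp$. Lemmas~\ref{blocks} and \ref{gaps} together with (\ref{eq:count}) give
\begin{align*}
4\langle q(R)h,h\rangle&\geq28\,(2|u|^2+|v|^2)+12|u|^2+18|v|^2+20|v|^2\\
&=68|u|^2+66|v|^2\geq66|h|^2.
\end{align*}

Now let $h=\sum x_aP_a$ with $\sum x_a=0$, so that $D_\h(h)=0$. For $X\in\m_a$ the map $\A_X$ interchanges $\m_b$ and $\m_c$, whence $|[\A_X,h]|^2=(x_b-x_c)^2|\A_X|^2$. By (\ref{eq:ten}), $\sum_{X\in\m_a}|\A_X|^2=10\dim W_a=700$. Since $|h|^2=35\sum x_a^2$, Lemma~\ref{curv} yields
\[4\langle q(R)h,h\rangle=700\sum_{b<c}(x_b-x_c)^2=2100\sum_ax_a^2=60|h|^2.\qedhere\]
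\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
We use the symbols $P_a$, $I_0$, $I^\perp$ also for the corresponding invariant tensors and bundles on $M$. Write a tt-tensor as $h=h'+h''$ with sections $h'$ of $I_0$ and $h''$ of $I^\perp$. By Lemma~\ref{wbf} and Proposition~\ref{qr},
\[(\Delta_Lh,h)_{L^2}\geq30\|h\|_{L^2}^2+3\|h''\|_{L^2}^2+\tfrac13\|Sh\|_{L^2}^2,\]
with equality if $h''=0$. So $\Delta_L\geq30$ on tt-tensors, and $\Delta_Lh=30h$ holds exactly for the Killing sections of $I_0$.

Invariant trace-free tensors are Killing sections of $I_0$, and in particular tt-tensors. Conversely, let $h=\sum f_aP_a$ be Killing, with smooth functions $f_a$. As the $P_a$ are Killing too, every tangent vector $X$, with components $X_a=P_aX$, satisfies
\[0=(\nabla_Xh)(X,X)=\sum_{a,b=0}^2df_a(X_b)\,|X_a|^2.\]
The nine terms have different multidegrees in $(X_0,X_1,X_2)$, so each of them vanishes. Hence the $f_a$ are constant and $h$ is invariant.

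Finally, suppose that $\nabla R=0$. Then the eigenbundle $I_0$ of $q(R)$ is parallel. For an invariant section $h\neq0$ of $I_0$, the derivative $\nabla h$ is thus given by an $H$-equivariant map $\m\to I_0$. This map is zero because $\m$ has no trivial summand. It follows that $\Delta_Lh=q(R)h=15h$, contradicting $\Delta_Lh=30h$.\qed

\begin{bem}
For the standard metric, Proposition~\ref{qr} says that $q(R)=\frac5{12}$ on $I_0$ and $q(R)\geq\frac{11}{24}$ on $I^\perp$. This agrees with the Lichnerowicz eigenvalue $\frac56$ on invariant tensors found in \cite{LW22}, and with the full spectrum of $q(R)$ in \cite[Table~3]{SSW23}, whose minimum on $I^\perp$ is $\frac12$. Our argument does not determine that spectrum, and Theorem~\ref{main} does not require it.
\end{bem}

\begin{thebibliography}{99}

\bibitem{B87} A.~L.~Besse: \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{FH91} W.~Fulton, J.~Harris: \emph{Representation Theory. A First Course}, Springer, 1991.

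\bibitem{HMS16} K.~Heil, A.~Moroianu, U.~Semmelmann: \emph{Killing and conformal Killing tensors}, J.~Geom. Phys. 106 (2016), 383--400.

\bibitem{H78} S.~Helgason: \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{Koiso78} N.~Koiso: \emph{Non-deformability of Einstein metrics}, Osaka J.~Math. 15 (1978), 419--433.

\bibitem{Koiso80} N.~Koiso: \emph{Rigidity and stability of Einstein metrics -- the case of compact symmetric spaces}, Osaka J.~Math. 17 (1980), 51--73.

\bibitem{LL23} E.~A.~Lauret, J.~Lauret: \emph{The stability of standard homogeneous Einstein manifolds}, arXiv:2112.08469.

\bibitem{LW22} J.~Lauret, C.~Will: \emph{On the stability of homogeneous Einstein manifolds II}, arXiv:2107.00354.

\bibitem{S24} P.~Schwahn: \emph{The Lichnerowicz Laplacian on normal homogeneous spaces}, arXiv:2304.10607.

\bibitem{SS25} P.~Schwahn, U.~Semmelmann: \emph{Einstein metrics, their moduli spaces and stability}, arXiv:2507.18463.

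\bibitem{SSW23} P.~Schwahn, U.~Semmelmann, G.~Weingart: \emph{Stability of the non-symmetric space $\E_7/\PSO(8)$}, arXiv:2203.10138.

\end{thebibliography}

\end{document}
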